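\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\Pn}{P_{{\rm neq},\eta}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\thh}{th}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

\begin{document}

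\title{Eigenstate Thermalization and Density Equilibration\\ in an Interacting Fermion Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ spinless fermions on a ring of $L$ sites, with a magnetic flux and a nearest-neighbour interaction of fixed strength $U=\pm2\cos(\pi/m)$, $m\geq3$. This is the gapless XXZ chain at anisotropy $\pm\cos(\pi/m)$. In every joint eigenstate of the Hamiltonian and the transfer matrices, at any energy and filling, the probability that the particle number in some interval misses its equilibrium value by more than $\eta N$ is at most $C\exp(-\eta N/L^{1-\delta})$, with $\delta>0$. For prime $L$ and all but countably many fluxes the spectrum is simple. The bound then holds for all energy eigenstates, and the density equilibrates from every initial state. The conclusion is false for $|U|>2$. The proof builds an approximate eigenprojection from transfer matrices, each of which moves only boundedly many particles into or out of an interval. Its main input is a separation bound for the joint spectrum, derived from the fusion relations. Neither the Bethe ansatz nor the string hypothesis is assumed.
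\end{abstract}

\tableofcontents

\section{Introduction}

We study the spatial distribution of particles in the energy eigenstates of an interacting lattice gas. The aim is to show that a measurement of the density returns a flat profile with probability close to one, and that no eigenstate is an exception. This is the macroscopic eigenstate thermalization hypothesis of Goldstein et al.~\cite{GLMTZ} and Tasaki~\cite{Tasaki16}, applied to the density. It implies that the gas spreads uniformly from every initial state and remains uniform at most times.

For concrete short-range Hamiltonians, results of this kind have been obtained for free fermions. Shiraishi and Tasaki~\cite{ST} treated random initial states at low density, and Tasaki~\cite{TasakiFree} treated all initial states. Both works use a ring with a prime number of sites and a flux. Roos et al.~\cite{Roos} removed the flux, and Hara and Koike~\cite{HK} identified the equilibration time in all dimensions. The present work starts from the paper of Benoist, Jak\v si\'c, Pillet, Szczepanek and Vogel~\cite{BJPSV}, who found the optimal order $NL^{d-1}$ of the particle-number variance in eigenstates on $(\ZZ/L\ZZ)^d$. All these proofs rely on the one-particle structure of the free model.

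Much less is known in the presence of interactions. Weak eigenstate thermalization~\cite{Mori} allows exponentially many exceptional eigenstates, and hence says nothing about an arbitrary initial state. The theorems of~\cite{Roos,TasakiIsing} that cover all initial states of an interacting system require a random nonlocal perturbation, whose admissible strength depends on the volume.

Here we add to the one-dimensional model of~\cite{BJPSV} a flux $\phi$ and a nearest-neighbour interaction:
\begin{equation}\label{eq:H}
H=-\sum_{j\in\ZZ/L\ZZ}\bigl(\e^{\i\phi/L}c_j^*c_{j+1}+\e^{-\i\phi/L}c_{j+1}^*c_j\bigr)+U\sum_{j\in\ZZ/L\ZZ}n_jn_{j+1}.
\end{equation}
The coupling is independent of $L$ and is not small. We take
\[
U=\pm2\cos(\pi/m),\qquad m=3,4,5,\dots,
\]
that is, $U=\pm1,\pm\sqrt2,\dots$. Let $N_\Gamma$ count the particles in $\Gamma$, let $\mu=|\Gamma|/L$, and let $\Pn$ project onto the $N$-particle configurations in which $|N_\Gamma-N\mu|>\eta N$ for at least one interval $\Gamma$. The Hamiltonian belongs to a commuting family of transfer matrices. Our main result is that every normalized joint eigenvector $\varphi$ of this family satisfies
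\begin{equation}\label{eq:intro}
\|\Pn\varphi\|^2\leq C\exp\bigl(-\eta N/L^{1-\delta}\bigr),
\end{equation}
where $\delta>0$ depends only on $m$. There is no condition on $L$, $N$, $\phi$ or the energy.

If $L$ is prime and $\e^{\i\phi}$ is transcendental, we show that $H$ has simple spectrum. Then \eqref{eq:intro} holds for all energy eigenstates, and for the long-time average of every solution of the Schr\"odinger equation. The choice $U=1$, $\phi=1$ is an explicit example. To our knowledge, this is the first proof of density equilibration from all initial states for a lattice gas with a nonrandom short-range interaction of fixed strength.

The value of the coupling matters. The admissible values accumulate at $\pm2$, and for $|U|>2$ there are phase-separated eigenstates at every filling. In particular, \eqref{eq:intro} does not follow from integrability and translation invariance alone.

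The proof has an operator part and a spectral part. The operator part uses the fact that a transfer matrix changes $N_\Gamma$ by a bounded amount. Suppose that some bounded polynomials of bounded degree in the transfer matrices distinguish $\varphi$, by a margin $\varepsilon$, from all joint eigenvectors with a different momentum. A Chebyshev polynomial of degree about $1/\varepsilon$ then filters out these eigenvectors, and this confines the fluctuations of $N_\Gamma$ to the scale $1/\varepsilon$. The momentum itself gives $\varepsilon\asymp1/L$, which is the trivial bound.

The spectral part improves the margin to $L^{-1+\delta}$, for all joint eigenvalues at once. We compare two eigenvalues that are closer than this. Their zeros near the real axis can be matched one by one, and each zero is pinned to a quantization point determined by the neighbouring fusion levels. The differences of their phases therefore obey a system of linear integral inequalities. For $U=\pm2\cos(\pi/m)$ the fusion hierarchy closes after finitely many levels, and the system is a strict contraction. The two momenta must then coincide.

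Several ingredients come from earlier work. Chebyshev filters were used for gapped ground states by Arad et al.~\cite{AKLV}, and Kuwahara et al.~\cite{KAAV} derived fluctuation bounds from them. Converting fusion relations into integral equations is the method of Kl\"umper and Pearce~\cite{KP}; see~\cite{KSS} for roots of unity. Our linear system is of the type found by Takahashi and Suzuki~\cite{TS}, and its reading in terms of holes is the string-charge duality of~\cite{IQDB}. In those works the location of the zeros or of the Bethe roots is an input. Here it has to be controlled for every eigenvalue. The use of prime $L$ to exclude degeneracies follows~\cite{ST}.

Section~\ref{sec:model} defines the model and its transfer matrices, and Section~\ref{sec:main} contains the statements. The separation bound is proved in Section~\ref{sec:sep} and applied in Section~\ref{sec:proof}. Section~\ref{sec:strong} treats $|U|>2$. Appendix~\ref{app:hall} proves a lemma on bounded analytic functions.

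\section{The Interacting Fermion Chain}\label{sec:model}

Let $L\geq3$, let $c_j,c_j^*$ be fermionic operators on $\ZZ/L\ZZ$, and put $n_j=c_j^*c_j$. We restrict the Hamiltonian \eqref{eq:H} to the $N$-particle space $\HN$, $0<N<L$. For $\Gamma\subset\ZZ/L\ZZ$ we set $N_\Gamma=\sum_{j\in\Gamma}n_j$. Except in Section~\ref{sec:strong}, we fix an integer $m\geq3$ and $\phi\in\RR$, and take
\[
\gamma=\pi/m,\qquad U=\pm2\cos\gamma .
\]
Positive constants $C,c$ depend only on $m$ and $\phi$, and may differ between occurrences. A complex variable $v$ is always written $v=x+\i y$.

We identify occupied sites with up spins. The Jordan--Wigner transformation and a diagonal gauge transformation leave all $n_j$ unchanged. Up to an overall sign and an additive constant, they turn $H$ on $\HN$ into
\[
H_{\rm XXZ}=\sum_{j=1}^L\Bigl(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\tfrac12\cos\gamma\;\sigma_j^z\sigma_{j+1}^z\Bigr)
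\]
with a boundary twist $2\alpha\in\pm\phi+\pi\ZZ$. For $U>0$ the gauge transformation includes $c_j\mapsto(-1)^jc_j$.

Write $\sh v=\sinh(\gamma v/2)$, $\ch v=\cosh(\gamma v/2)$ and $[k]=\sin k\gamma/\sin\gamma$. For $0\leq a\leq m$, define operators on the auxiliary space $\CC^{a+1}$, with basis $e_0,\dots,e_a$, by
\[
S^ze_k=(a/2-k)e_k,\qquad S^-e_{k-1}=\sqrt{[k][a+1-k]}\;e_k,\qquad S^+=(S^-)^*.
\]
The Lax operator, written as a matrix in the spin at site $j$, and the transfer matrix are
\[
\mathcal L_j(v)=\begin{pmatrix}\sh(v+2\i S^z)&\i\sin\gamma\,S^-\\ \i\sin\gamma\,S^+&\sh(v-2\i S^z)\end{pmatrix},
\qquad
\mathbf T_a(v)=\tr_{\CC^{a+1}}\bigl(\e^{2\i\alpha S^z}\mathcal L_L(v)\cdots\mathcal L_1(v)\bigr).
\]
In particular $\mathbf T_0(v)=(\sh v)^L$. We use the following standard facts~\cite{Faddeev,KR,KSS}; the twisted chain at roots of unity is treated in~\cite{MLP}.
\begin{itemize}
\item[(T1)] The operators $\mathbf T_a(v)$ preserve $\HN$ and commute for all $a$ and $v$. The operator $\mathcal U=\mathbf T_1(\i)/(\sh2\i)^L$ is the twisted translation. It is unitary, conjugation by it shifts the $n_j$ by one site, and $\mathcal U^L$ is a scalar on $\HN$. Moreover, $H_{\rm XXZ}$ is an affine function of $\mathcal U^{-1}\mathbf T_1'(\i)$.
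\item[(T2)] For $1\leq a\leq m-1$,
\[
\mathbf T_a(v+\i)\mathbf T_a(v-\i)=\Phi_a(v)+\mathbf T_{a-1}(v)\mathbf T_{a+1}(v),
\qquad \Phi_a(v)=\bigl(\sh(v+\i(a+1))\sh(v-\i(a+1))\bigr)^L .
\]
\end{itemize}
These identities pass from generic $\gamma$ to $\gamma=\pi/m$ by continuity, since the traces depend polynomially on the numbers $[k][a+1-k]$.

Conjugating the auxiliary space by $e_k\mapsto(-1)^ke_{a-k}$ shows that $\mathbf T_a(v)^*=\mathbf T_a(\bar v)$. Hence $\HN$ has an orthonormal basis of common eigenvectors of all $\mathbf T_a(v)$. We call any normalized common eigenvector a \emph{joint eigenstate}. By (T1) it is an eigenstate of $H$. Its eigenvalues form a \emph{joint eigenvalue} $T=(T_a)$, and they satisfy $T_a(\bar v)=\overline{T_a(v)}$. Each $\e^{L\gamma v/2}T_a(v)$ is a polynomial of degree at most $L$ in $\e^{\gamma v}$. Unless it vanishes identically, $T_a$ therefore has the form
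\begin{equation}\label{eq:product}
T_a(v)={\rm const}\cdot\e^{kv}\prod_\theta\sh(v-\theta),\qquad |k|\leq CL,
\end{equation}
with at most $L$ factors. Zeros are always counted with multiplicity.

\section{Main Results}\label{sec:main}

For $U=\phi=0$, the main theorem of~\cite{BJPSV} bounds the second moment of $N_\Gamma-N\mu$ in any eigenstate by $CN\mu(1-\mu)$. For the interacting chain we prove the following.

\begin{theorem}\label{thm:main}
Let $m\geq3$, $U=\pm2\cos(\pi/m)$ and $\phi\in\RR$. There are $\delta>0$, depending only on $m$, and $C<\infty$, depending only on $m$ and $\phi$, such that for all $L\geq3$, $0<N<L$ and $\eta>0$, every joint eigenstate $\varphi\in\HN$ satisfies
\begin{equation}\label{eq:main}
\|\Pn\varphi\|^2\leq C\exp\bigl(-\eta N/L^{1-\delta}\bigr).
\end{equation}
In particular, $\langle\varphi,(N_\Gamma-N\mu)^2\varphi\rangle\leq2CL^{2-2\delta}$ for every interval $\Gamma$.
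\end{theorem}

\begin{theorem}\label{thm:dyn}
Assume in addition that $L$ is prime and that $\e^{\i\phi}$ is transcendental. Then $H$ has simple spectrum on $\HN$, and \eqref{eq:main} holds for every normalized eigenstate of $H$. Moreover, every normalized $\psi\in\HN$ satisfies
\begin{equation}\label{eq:dyn}
\lim_{\mathcal T\to\infty}\frac1{\mathcal T}\int_0^{\mathcal T}\|\Pn\,\e^{-\i tH}\psi\|^2\dd t\leq C\exp\bigl(-\eta N/L^{1-\delta}\bigr).
\end{equation}
\end{theorem}

The condition on $\phi$ excludes only a countable set. By Lindemann's theorem, it holds for all nonzero algebraic $\phi$. At fixed density and fixed $\eta$, the right-hand side of \eqref{eq:dyn} has the form $C\e^{-c'L^\delta}$. By Markov's inequality, outside a set of times of asymptotic density at most $C\e^{-c'L^\delta/2}$, a measurement finds the equilibrium particle number in all intervals simultaneously, with failure probability at most $\e^{-c'L^\delta/2}$.

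\begin{remark}
For general $L$ and $\phi$, let $\Pi_E$ be an eigenprojection of $H$, of rank $r_E$. Its range has an orthonormal basis of joint eigenstates. Since $\|\Pn\varphi\|^2\leq\tr(\Pn\Pi_E)$ for a unit vector $\varphi$ in this range, \eqref{eq:main} holds for all such vectors with $C$ replaced by $Cr_E$. Primality and the flux serve only to control $r_E$. $\diamond$
\end{remark}

\begin{remark}
We obtain no bound on the equilibration time, and we do not treat the remaining couplings in $(-2,2)$. The exponent $\delta$ given by the proof is very small and is surely not optimal. As in the free case, the chain has many conserved quantities, so the results concern the density and not relaxation to a Gibbs state. $\diamond$
\end{remark}

\section{Separation of the Joint Spectrum}\label{sec:sep}

For a joint eigenvalue $T$ and $1\leq a\leq m-1$, define
\[
\tau_a(v)=\frac{T_a(v+\i)}{\sh(v+\i(a+1))^L},\qquad
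G_a(v)=\frac{T_a(v+\i)T_a(v-\i)}{\Phi_a(v)},\qquad g_a(v)=G_a(v+\i),
\]
and
\[
\chi_a(v)=g_a(v)^2(\log T_a)''(v)=\bigl(T_a''T_a-T_a'^2\bigr)(v)\,\frac{T_a(v+2\i)^2}{\Phi_a(v+\i)^2}.
\]
By convention, $\tau_0=\tau_m=1$. The number $\tau_1(0)$ is the eigenvalue of $\mathcal U$. Every zero of $T_a$ in $-2\leq y<1$ is a zero of $g_a$ of at least the same multiplicity.

Let $\rho>0$ be a small constant, fixed below, and put $R=\rho\log L$. The distance $d(T,\tilde T)$ between two joint eigenvalues is defined by
\begin{equation}\label{eq:dist}
d(T,\tilde T)^2=\sum_{a=1}^{m-1}\int_{-4R}^{4R}\Bigl(|\tilde\tau_a(x)-\tau_a(x)|^2+\int_{-1/4}^{2/L}\frac{|\tilde g_a(v)-g_a(v)|^2+L^{-4}|\tilde\chi_a(v)-\chi_a(v)|^2}{|y|+1/L}\dd y\Bigr)\dd x .
\end{equation}
The spectral input to Theorem~\ref{thm:main} is the following estimate.

\begin{theorem}\label{thm:sep}
There are $\rho,\delta_0>0$, depending only on $m$, such that for all sufficiently large $L$ and all $N$, any two joint eigenvalues on $\HN$ satisfy $d(T,\tilde T)\leq C\log L$. If $\tilde\tau_1(0)\neq\tau_1(0)$, then
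\[
d(T,\tilde T)>L^{-1+\delta_0}.
\]
\end{theorem}

We first prove bounds that hold for every joint eigenvalue. They give the upper bound on $d$. We then prove the lower bound.

\subsection{Functional relations and uniform bounds}

Define $\omega\in\RR$ by $\e^{\i\omega}=\e^{\i m\alpha}\i^{2N-L}$, and set
\begin{align*}
Y_a&=T_{a-1}T_{a+1}/\Phi_a, & Q_a(z)&=1+z &&(1\leq a\leq m-2),\\
Y_{m-1}(v)&=T_{m-2}(v)/(\ch v)^L, & Q_{m-1}(z)&=(1+\e^{\i\omega}z)(1+\e^{-\i\omega}z).
\end{align*}

\begin{lemma}\label{lem:Y}
For $1\leq a\leq m-1$ we have $G_a=Q_a(Y_a)$, and
\begin{equation}\label{eq:Ytau}
Y_a(v+\i)=\epsilon_a\Bigl(\frac{\sh(v+\i a)}{\sh(v-\i a)}\Bigr)^{L}\tau_{a-1}(v)\tau_{a+1}(v)
\end{equation}
with a constant $\epsilon_a$ of modulus one that does not depend on $T$. Moreover, $|\tau_a|\leq m$ on $\RR$, $|Y_a|\leq C$ for $|y|\leq1$, and
\begin{equation}\label{eq:gbound}
|g_a(v)|\leq C\e^{CL\max(y,0)},\qquad -2\leq y\leq3/4 .
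\end{equation}
\end{lemma}

\begin{proof}
For $a\leq m-2$, the relation $G_a=Q_a(Y_a)$ is (T2). Since $[m]=0$, the Lax operator with auxiliary space $\CC^{m+1}$ is block diagonal. On the span of $e_1,\dots,e_{m-1}$ it equals the Lax operator with auxiliary space $\CC^{m-1}$, because $[k][m+1-k]=[k-1][m-k]$. On $e_0$ and $e_m$ it equals $\pm\i\ch v\,\sigma^z$. Hence
\[
T_m(v)=T_{m-2}(v)+2\cos\omega\,(\ch v)^L .
\]
Together with (T2) and $\Phi_{m-1}=(\ch v)^{2L}$, this gives $G_{m-1}=Q_{m-1}(Y_{m-1})$. Formula \eqref{eq:Ytau} follows from the definitions and from $\ch v=\i\sh(v-\i m)$.

For real $x$, the operator $\mathcal L_j(x+\i)$ is the direct sum of two scalars equal to $\sh(x+\i(a+1))$ and of the blocks
\[
\begin{pmatrix}z_k&\i r_k\\ \i r_k&\bar z_k\end{pmatrix},\qquad z_k=\sh(x+\i(a+1-2k)),\quad r_k=\sqrt{\sin k\gamma\,\sin(a+1-k)\gamma},\quad1\leq k\leq a .
\]
Here $r_k$ is real and $|z_k|^2+r_k^2=|\sh(x+\i(a+1))|^2$. Thus $\mathcal L_j(v+\i)/\sh(v+\i(a+1))$ is unitary for real $v$. Its derivative is bounded for $|y|\leq3/4$, so its norm is at most $1+C|y|$ there. It follows that $|\tau_a(v)|\leq(a+1)\e^{CL|y|}$. By \eqref{eq:Ytau},
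\[
|Y_a(v+\i)|\leq C\e^{CL|y|},\qquad|y|\leq3/4 .
\]
In particular $|Y_a|\leq C$ on the line $y=1$ and, by conjugation, on $y=-1$. For fixed $L$, the function $Y_a$ is analytic and bounded between these lines. The maximum principle gives $|Y_a|\leq C$ there, and \eqref{eq:gbound} follows.
\end{proof}

\begin{lemma}\label{lem:chi}
For $L\geq8$ and $-1/4\leq y\leq2/L$, we have $|\chi_a(v)|\leq CL^2$.
\end{lemma}

\begin{proof}
By continuity we may assume $g_a(v)\neq0$; if $g_a\equiv0$, then $\chi_a\equiv0$. By \eqref{eq:gbound}, $|g_a(v+z)|\leq C_1\e^{C_1L|z|}$ for $|z|\leq1/2$. Put $A=\log(C_1/|g_a(v)|)\geq0$, and let $v+z_k$ be the zeros of $g_a$. Jensen's formula gives
\[
\sum_{|z_k|<r}\log\frac r{|z_k|}\leq A+C_1Lr,\qquad r\leq1/2 .
\]
Hence at most $A+CLr$ zeros satisfy $|z_k|\leq r$ when $r\leq1/6$. Dyadic summation shows that the zeros with $1/L\leq|z_k|\leq1/6$ contribute at most $C(1+A)L^2$ to $\sum|z_k|^{-2}$.

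For the zeros with $|z_k|<1/L$, the numbers $(L|z_k|)^{-2}$ exceed one and their product is at most $\e^{2A+2C_1}$. Their sum is at most their number plus their product. Altogether,
\[
\sum_{|z_k|\leq1/6}|z_k|^{-2}\leq CL^2\e^{2A}.
\]
By \eqref{eq:product}, $(\log T_a)''(v)=-\frac{\gamma^2}4\sum_\theta\sh(v-\theta)^{-2}$. The zeros of $T_a$ within distance $1/6$ of $v$ are zeros of $g_a$, and the other terms contribute $O(L)$. Thus $|(\log T_a)''(v)|\leq CL^2|g_a(v)|^{-2}$.
\end{proof}

Lemmas~\ref{lem:Y} and~\ref{lem:chi} show that $d(T,\tilde T)^2\leq C\log^2L$.

\subsection{The separation bound}

\noindent{\bf Proof of the lower bound in Theorem~\ref{thm:sep}.}
Let $s(x)=1/(4\cosh(\pi x/2))$, so that $\int_\RR s=1/2$. Fix $\nu\in(0,1/2]$ with
\begin{equation}\label{eq:q}
q:=2\cos\frac{\pi}{2m-2}\int_\RR s(x)\e^{\nu|x|}\dd x<1 .
\end{equation}
Set
\[
\beta_a=\frac{30^{a-m+1}}{100}\quad(0\leq a\leq m-1),\qquad\rho=\frac{\beta_0}{13},\qquad\delta_0=\frac{\nu\rho}2,\qquad\varepsilon=L^{-1+\delta_0},\qquad\ell=\log^3L .
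\]
We assume that $d(T,\tilde T)\leq\varepsilon$ and prove that $\tilde\tau_1(0)=\tau_1(0)$. Throughout, $L$ is large. A quantity is called \emph{negligible} if it is $O(L^{-k})$ for every $k$, uniformly in $N$, $T$ and $\tilde T$.

\step{Occupied levels}
Call the level $a$ \emph{occupied} if both $T_a$ and $\tilde T_a$ have at least $L^{1-\beta_a}$ zeros in $\{|x|\leq4R,\ |y|\leq1/2\}$. Level $0$ is occupied. Let $b$ be the first level in $\{1,\dots,m-1\}$ that is not occupied, and put $b=m$ if there is none. Call the levels $1\leq a\leq\min(b,m-1)$ \emph{active}, and set
\[
\kappa=2\beta_{b-1}\leq1/50,\qquad h=L^{-1+2\kappa}.
\]
The statements below about $T$ alone hold equally for $\tilde T$.

Let $a$ be active. The function $Y_a$ is bounded by $C$ in the strip $|y|<1$ and vanishes at the zeros of $T_{a-1}$. Hence $\log|Y_a(v)|\leq\log C-\sum_\theta\mathcal G(v,\theta)$, where $\mathcal G$ is the Green function of the strip and $\theta$ runs over these zeros. For $|\Im\theta|\leq1/2$ we have $\mathcal G(v,\theta)\geq c(1-|y|)\e^{-\pi|x-\Re\theta|/2}$. Since level $a-1$ is occupied and $4\pi\rho<\beta_0$,
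\begin{equation}\label{eq:small}
|Y_a(v)|\leq C\exp\bigl(-L^{1-\kappa}(1-|y|)\bigr),\qquad|x|\leq4R,\quad|y|\leq1 .
\end{equation}
Thus $G_a-1$ is negligible for $|x|\leq4R$, $|y|\leq1-h$. This has two consequences:
\begin{equation}\label{eq:zerofree}
T_a\text{ has no zeros in }\{|x|\leq4R,\ h\leq|y|\leq2-h\},
\end{equation}
and $|\tau_a(x)|^2-1=G_a(x)-1$ is negligible for real $|x|\leq4R$. By \eqref{eq:product} and \eqref{eq:zerofree},
\begin{equation}\label{eq:logtau}
|(\log\tau_a)'|+|(\log\tau_a)''|\leq CL,\qquad|x|\leq4R-1,\quad|y|\leq1/2 .
\end{equation}

\step{The phase differences}
For active $a$, the function $\tilde\tau_a-\tau_a$ has $L^2$ norm at most $\varepsilon$ on $[-4R,4R]$ and derivative $O(L)$. It is therefore $o(1)$ on $[-4R+1,4R-1]$. On this segment define
\[
\Omega_a=-\i\log(\tilde\tau_a/\tau_a)
\]
by the principal branch, and continue it analytically to $|y|\leq1/2$. Put $\Omega_0=\Omega_m=0$. The $L^2$ norm of $\Omega_a$ on the segment is at most $C\varepsilon$, and $|\Omega_a|\leq CL$ in the rectangle.

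We use a simple interpolation fact. Let $f$ be analytic and $O(L)$ on the disc $|v-x_0|\leq1/2$, with $x_0$ real. Suppose that its $L^2$ norm on $[x_0-\frac14,x_0+\frac14]$ is at most $A$, where $A\geq1/L$. Then
\begin{equation}\label{eq:interp}
|f(x_0)|+|f'(x_0)|\leq CA\ell .
\end{equation}
Indeed, a Taylor polynomial of degree $O(\log L)$ approximates $f$ within $L^{-2}$ on the interval, and the inequalities of Nikolskii and Markov apply to this polynomial. We conclude that
\begin{equation}\label{eq:apriori}
|\Omega_a(x)|+|\Omega_a'(x)|\leq C\varepsilon\ell,\qquad x\in[-3R,3R].
\end{equation}
Since $\mathcal U^L$ is a scalar, $\Omega_1(0)\in(2\pi/L)\ZZ$. It is therefore enough to show that $\Omega_1(0)=o(1/L)$.

We do this by expressing $\Omega_a$ through the displacement of the zeros. Put
\[
\thh v=\tanh(\pi v/4),\qquad\Lambda(v)=-\i\log\thh(v+\i)\quad(|y|<1).
\]
Then $\thh(v+\i)\thh(v-\i)=1$, the function $\Lambda$ is real on $\RR$, and $\Lambda'=-2\pi s$. For each active $a$ we shall choose multisets $\Theta_a$ and $\tilde\Theta_a$ of zeros of $T_a$ and $\tilde T_a$ with the following properties. They have the same cardinality, are invariant under conjugation, lie in $|y|\leq h$, and contain all zeros in $\{|x|\leq2R-\frac12,\ |y|\leq\frac74\}$. Moreover, the function
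\[
B_a(v)=\sum_{\tilde\theta\in\tilde\Theta_a}\Lambda(v-\tilde\theta)-\sum_{\theta\in\Theta_a}\Lambda(v-\theta)
\]
satisfies, for all real $x$,
\begin{align}
|B_a(x)|&\leq\deg Q_a\int_{-3R}^{3R}s(x-x')\,|\Omega_{a-1}(x')+\Omega_{a+1}(x')|\dd x'+\varepsilon L^{-\rho}&&\text{if }a<b,\label{eq:Ba}\\
|B_a(x)|&\leq\varepsilon L^{-\rho}&&\text{if }a=b.\label{eq:Bb}
\end{align}

\step{Comparing zeros inside a contour}
Fix an active $a$, and let
\[
e(v)=|\tilde g_a(v)-g_a(v)|+L^{-2}|\tilde\chi_a(v)-\chi_a(v)|
\]
for $|x|\leq3R$ and $-h\leq y\leq1/L$. Apply the mean value inequality on discs of radius $1/L$, on which the denominator in \eqref{eq:dist} is at most $3h$. If $e_k$ denotes the supremum of $e$ over $x\in J_k$, for nonoverlapping intervals $J_k\subset[-3R,3R]$ of length at least $h$, we obtain
\begin{equation}\label{eq:e}
\sum_ke_k^2\leq CL^2h\,\varepsilon^2=CL^{1+2\kappa}\varepsilon^2,\qquad\text{and in particular}\quad e(v)\leq C\varepsilon L^{1/2+\kappa}.
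\end{equation}
Let $w=\tilde T_a'/\tilde T_a-T_a'/T_a$, so that $w'=\tilde\chi_a/\tilde g_a^2-\chi_a/g_a^2$. Suppose that $|g_a(v)|\geq\lambda$, where $L^{-3\kappa}\leq\lambda\leq1$. Then $|\tilde g_a(v)|\geq\lambda/2$ by \eqref{eq:e}, and Lemma~\ref{lem:chi} gives
\begin{equation}\label{eq:w}
|w'(v)|\leq CL^2\lambda^{-3}e(v).
\end{equation}
Finally, consider a simple closed contour that avoids the zeros of $T_a$ and $\tilde T_a$. If $f$ is analytic on and inside it and $\hat f$ is a primitive of $f$, the argument principle and an integration by parts give
\begin{equation}\label{eq:arg}
\sum f(\tilde\theta)-\sum f(\theta)=-\frac1{2\pi\i}\oint\hat f\,w'\dd v,
\end{equation}
where the sums run over the enclosed zeros.

\step{The levels $a<b$}
Each of the levels $a\pm1$ is now active or equal to $0$ or $m$. By \eqref{eq:Ytau} we may write, for $|x|\leq3R$ and $|y|\leq1/2$,
\[
Y_a(v+\i)=\e^{-\i Z(v)},\qquad\tilde Y_a(v+\i)=\e^{-\i\tilde Z(v)},\qquad\tilde Z=Z-\Xi,\qquad\Xi=\Omega_{a-1}+\Omega_{a+1}.
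\]
The function $\Im Z$ is negligible on the real axis, and $|Z'|+|Z''|\leq CL$ by \eqref{eq:logtau}. With $r=L^{-1/2}$, Taylor's formula and \eqref{eq:small} give
\[
-r\Re Z'(x)+O(1)=\Im Z(x-\i r)\leq C-L^{1-\kappa}r .
\]
Hence
\begin{equation}\label{eq:Z}
\Re Z'(v)\geq\tfrac12L^{1-\kappa},\qquad|x|\leq3R,\quad|y|\leq h .
\end{equation}

Let $\mathcal S$ be the set of zeros of $\zeta\mapsto Q_a(\e^{-\i\zeta})$. With multiplicities, it is a union of $\deg Q_a$ real arithmetic progressions of step $2\pi$. It is the same for $T$ and $\tilde T$. Its distinct points are at distance at least $c$ from each other, because $\e^{2\i\omega}\in\{\pm\e^{\pm\i m\phi}\}$. For $\zeta\in\mathcal S$ in the relevant range, define real points $x_\zeta$ and $\tilde x_\zeta$ by
\[
\Re Z(x_\zeta)=\zeta=\Re\tilde Z(\tilde x_\zeta).
\]
By \eqref{eq:Z}, the map $Z$ is injective on the thin rectangle and expands distances by at least $\frac12L^{1-\kappa}$. Since $g_a=Q_a(\e^{-\i Z})$, every zero of $T_a$ with $|x|\leq2R+1$ and $|y|\leq h$ is negligibly close to some $x_\zeta$. The number $k_\zeta$ of zeros near $x_\zeta$ is at most the multiplicity of $\zeta$. The same holds for $\tilde T_a$ and $\tilde x_\zeta$. By the mean value theorem,
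\begin{equation}\label{eq:shift}
|\tilde x_\zeta-x_\zeta|=\frac{|\Re\Xi(\tilde x_\zeta)|}{\Re Z'(\xi)}
\end{equation}
for some $\xi$ between the two points. This is $o(1/L)$ by \eqref{eq:apriori} and \eqref{eq:Z}.

We claim that $\tilde T_a$ has exactly $k_\zeta$ zeros near $\tilde x_\zeta$. Choose a small constant $c_1>0$ such that the discs $|v-x_\zeta|\leq c_1/L$ are disjoint and $Z$ stays closer to $\zeta$ than to the rest of $\mathcal S$ on each of them. On the boundary circle, $|Z-\zeta|\geq cL^{-\kappa}$, and so $|g_a|\geq L^{-3\kappa}$. Apply \eqref{eq:arg} with $f=1$ and $\hat f=v-x_\zeta$. By \eqref{eq:w} and \eqref{eq:e}, the numbers of zeros of $T_a$ and $\tilde T_a$ in the disc differ by at most $C\varepsilon L^{1/2+10\kappa}<1$. This proves the claim.

Let $\Theta_a$ and $\tilde\Theta_a$ consist of the zeros in the discs with $|x_\zeta|\leq2R$. By \eqref{eq:zerofree} they contain all the required zeros. Up to a negligible error,
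\[
|B_a(x)|\leq\sum_\zeta k_\zeta\,|\Lambda(x-\tilde x_\zeta)-\Lambda(x-x_\zeta)| .
\]
Consider the interval $I_\zeta=[x_\zeta,x_{\zeta+2\pi}]$. Its length equals $2\pi/\Re Z'$ at some point of $I_\zeta$, and is $O(L^{-1+\kappa})$. Over such distances, $s$ and $\Re Z'$ change by a factor $1+O(L^{-1+2\kappa})$, and $\Xi$ changes by $O(\varepsilon\ell L^{-1+\kappa})$. Using $\Lambda'=-2\pi s$ and \eqref{eq:shift}, we find
\[
|\Lambda(x-\tilde x_\zeta)-\Lambda(x-x_\zeta)|\leq\int_{I_\zeta}s(x-x')\bigl(|\Xi(x')|+C\varepsilon\ell L^{-1+2\kappa}\bigr)\dd x'.
\]
Counted $k_\zeta$ times each, the intervals $I_\zeta$ cover almost every point at most $\deg Q_a$ times. Summing over $\zeta$ gives \eqref{eq:Ba}.

\step{The level $a=b$}
This case occurs only if $b\leq m-1$. We now have no information on $\tau_{b+1}$, but there are few zeros to move.

The function $g_b$ is bounded by $C$ for $-2\leq y\leq0$, and $|g_b|\geq1/2$ for $|x|\leq4R$, $-2h\leq y\leq-h$. By Lemma~\ref{lem:hall}, each interval $[2kh,(2k+1)h]\subset[-3R,3R]$ contains a point $x_k$ such that $|g_b(x_k+\i y)|\geq c$ for $-h\leq y\leq0$. Consider the rectangles $[x_k,x_{k+1}]\times[-h,h]$ that meet $[-2R,2R]$, and let $\Theta_b$ and $\tilde\Theta_b$ consist of the zeros inside them.

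On the lower half of the boundary of the $k$th rectangle, \eqref{eq:w} gives $|w'|\leq CL^2e_k$, with $J_k=[x_k,x_{k+1}]$. The same bound holds on the upper half by conjugation. Formula \eqref{eq:arg} with $f=1$ shows that the numbers of zeros of $T_b$ and $\tilde T_b$ in the rectangle differ by at most $Ch^2L^2e_k<1$. They are therefore equal. Since level $b$ is not occupied, fewer than $L^{1-\beta_b}$ rectangles contain zeros.

Now apply \eqref{eq:arg} with $f(v)=\Lambda(x-v)-\Lambda(x-x_k)$, for a fixed real $x$. This function has a primitive of size $O(h^2)$ on the rectangle. The contribution of the rectangle to $B_b(x)$ is thus at most $Ch^3L^2e_k$. By the Cauchy--Schwarz inequality and \eqref{eq:e},
\[
|B_b(x)|\leq Ch^3L^2\cdot L^{(1-\beta_b)/2}\cdot L^{1/2+\kappa}\varepsilon=C\varepsilon L^{7\kappa-\beta_b/2}=C\varepsilon L^{-\beta_{b-1}}.
\]
This proves \eqref{eq:Bb}.

\step{The distant zeros}
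We next show that for every active $a$,
\begin{equation}\label{eq:rem}
|\Omega_a(x)-B_a(x)|\leq\varepsilon L^{-\rho/2},\qquad x\in[-R,R].
\end{equation}
By \eqref{eq:Ba}, \eqref{eq:Bb} and \eqref{eq:apriori}, $|B_a|\leq C\varepsilon\ell$ on $\RR$. Also $B_a=O(L)$ for $|y|\leq1/2$. Hence \eqref{eq:interp} gives $|B_a'|\leq C\varepsilon\ell^2$ on $\RR$. Define
\[
F(v)=\frac{\tilde T_a(v)}{T_a(v)}\;\frac{\prod_{\theta\in\Theta_a}\thh(v-\theta)}{\prod_{\tilde\theta\in\tilde\Theta_a}\thh(v-\tilde\theta)} .
\]
This function is analytic and has no zeros in $\{|x|\leq2R-1,\ |y|\leq3/2\}$. All zeros of $T_a$ and $\tilde T_a$ that have not been divided out are at distance at least $1/4$ from this rectangle. So $|F'/F|\leq CL$ on it, by \eqref{eq:product}. Furthermore,
\[
F(\bar v)=\overline{F(v)},\qquad F(x+\i)=\e^{\i(\Omega_a(x)-B_a(x))},\qquad F(v+\i)F(v-\i)=\tilde G_a(v)/G_a(v).
\]

On the horizontal sides of $\{|x|\leq2R-1,\ |y|\leq1\}$ we therefore have $|F'/F|\leq C\varepsilon\ell^2$. Seen from a point with $|x|\leq3R/2$, the vertical sides have harmonic measure at most $C\e^{-\pi R/4}=CL^{-\pi\rho/4}$. This is $o(1/\log L)$, so the two-constants theorem yields
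\[
|F'/F|\leq C\varepsilon\ell^2,\qquad|x|\leq3R/2,\quad|y|\leq1 .
\]
The harmonic function $\log|F|$ is negligible on the lines $y=\pm1$, because $B_a$ is real on $\RR$ and $|\tilde\tau_a/\tau_a|-1$ is negligible. It is thus $O(\varepsilon\ell^2)$ on the last rectangle. By the maximum principle in that rectangle,
\[
\bigl|\log|F|\bigr|\leq C\varepsilon\ell^2L^{-\pi\rho/4},\qquad|x|\leq R+1,\quad|y|\leq1 .
\]
The identity for $F(v+\i)F(v-\i)$ extends this bound to $|y|\leq3/2$. The interior gradient estimate then gives the same bound for $|F'/F|$ on $|x|\leq R$, $|y|\leq1$. Since $F(x)$ is real, integration from $x$ to $x+\i$ shows that $\Omega_a(x)-B_a(x)$ is within $C\varepsilon\ell^2L^{-\pi\rho/4}$ of $\pi\ZZ$. It is also $o(1)$, and \eqref{eq:rem} follows.

\step{The contraction}
Put $p_a=\sin\frac{\pi a}{2m-2}$ for $0\leq a\leq m-1$, and $p_m=0$. Then
\[
\deg Q_a\,(p_{a-1}+p_{a+1})=2p_a\cos\frac\pi{2m-2},\qquad1\leq a\leq m-1 .
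\]
Let $M$ be the maximum of $\e^{-\nu|x|}|\Omega_a(x)|/p_a$ over active $a$ and $x\in[-3R,3R]$. For $|x|\leq R$, the bounds \eqref{eq:Ba}, \eqref{eq:Bb}, \eqref{eq:rem} and \eqref{eq:q} give
\[
\e^{-\nu|x|}|\Omega_a(x)|/p_a\leq qM+C\varepsilon L^{-\rho/2}.
\]
For $R\leq|x|\leq3R$, the left-hand side is at most $C\varepsilon\ell L^{-\nu\rho}$ by \eqref{eq:apriori}. Since $q<1$ and $\nu\leq1/2$, we conclude that
\[
|\Omega_1(0)|\leq M\leq C\varepsilon\ell L^{-\nu\rho}=C\ell L^{-1-\delta_0}=o(1/L).
\]
Hence $\Omega_1(0)=0$, which completes the proof. \qed

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{An approximate eigenprojection}

We say that an operator on $\HN$ has \emph{width} at most $k$ if, for every interval $\Gamma$, it connects only eigenspaces of $N_\Gamma$ whose eigenvalues differ by at most $k$. Widths add under products.

\begin{lemma}\label{lem:width}
The operator $\mathbf T_a(v)$ and its derivatives in $v$ have width at most $a$.
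\end{lemma}

\begin{proof}
Replacing $\Gamma$ by its complement if necessary, we may assume that it is an interval in $\{1,\dots,L\}$. Each $\mathcal L_j(v)$ commutes with $S^z+n_j$. The product of the Lax operators over $\Gamma$ therefore changes $N_\Gamma$ by minus the change of $S^z$, which is at most $a$ in modulus. The other factors commute with $N_\Gamma$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Since $\Pn=0$ for $\eta\geq1$, we may assume that $L$ is large. Let $T$ be the joint eigenvalue of $\varphi$, and let $\Pi$ project onto the eigenspace of $\mathcal U$ that contains $\varphi$.

Let $D$ be the operator that acts as $d(T,\tilde T)^2$ on the joint eigenspace of $\tilde T$. By \eqref{eq:dist}, it is an integral of operators $O^*O$, where each $O$ is a polynomial of degree at most four in transfer matrices and their derivatives. Hence $D$ has width at most $8m$. It commutes with $\Pi$ and annihilates $\varphi$. With $\varepsilon=L^{-1+\delta_0}$ and $K=C\log^2L$, Theorem~\ref{thm:sep} gives
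\[
\varepsilon^2(1-\Pi)\leq D\leq K .
\]
A rescaled Chebyshev polynomial $p$ of degree $n$ satisfies $p(0)=1$, $|p|\leq1$ on $[0,K]$, and $|p|\leq2\e^{-2n\varepsilon/\sqrt K}$ on $[\varepsilon^2,K]$. Therefore
\begin{equation}\label{eq:filter}
p(D)\varphi=\varphi,\qquad\|p(D)\|\leq1,\qquad\|(1-\Pi)p(D)\|\leq2\e^{-2n\varepsilon/\sqrt K}.
\end{equation}

Fix an interval $\Gamma$, and let $X=\pm(N_\Gamma-N\mu)$. The average of $\mathcal U^jX\mathcal U^{-j}$ over $0\leq j<L$ vanishes, so
\[
\Pi X\Pi=0 .
\]
For $r>0$, take $n=\lfloor r/16m\rfloor$ and set
\[
\xi=\mathbf 1_{\{X>r\}}\varphi,\qquad\xi'=p(D)\xi .
\]
The width of $p(D)$ is at most $r/2$, so $\xi'$ lies in the spectral subspace $\{X\geq r/2\}$. Using $\Pi X\Pi=0$, $\|X\|\leq L$ and \eqref{eq:filter}, we get
\[
\frac r2\|\xi'\|^2\leq\langle\xi',X\xi'\rangle\leq3L\|(1-\Pi)\xi'\|\leq6L\,\e^{-2n\varepsilon/\sqrt K}.
\]
On the other hand, $\|\xi\|^2=\langle\varphi,\xi\rangle=\langle\varphi,\xi'\rangle\leq\|\xi'\|$. For $r\geq1$ it follows that
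\[
\|\mathbf 1_{\{X>r\}}\varphi\|^2\leq C\sqrt L\,\exp\Bigl(-\frac{c\,r}{L^{1-\delta_0}\log L}\Bigr).
\]

Let $\delta=\delta_0/2$ and $r=\eta N$. If $r\leq L^{1-\delta}$, then \eqref{eq:main} holds for any $C\geq\e$. Otherwise, we sum over the two signs and the at most $L^2$ intervals, and obtain
\[
\|\Pn\varphi\|^2\leq CL^{5/2}\exp\Bigl(-\frac r{L^{1-\delta}}\cdot\frac{cL^\delta}{\log L}\Bigr)\leq\exp\bigl(-r/L^{1-\delta}\bigr)
\]
for large $L$. The second-moment bound follows by integrating the tail estimate. \qed

\subsection{Simplicity of the spectrum}

\noindent{\bf Proof of Theorem~\ref{thm:dyn}.}
For $z\in\CC\setminus\{0\}$, let $H(z)$ be the operator \eqref{eq:H} on $\HN$ with $\e^{\pm\i\phi/L}$ replaced by $z^{\pm1}$. As $z\to\infty$,
\[
z^{-1}H(z)\longrightarrow-\sum_jc_j^*c_{j+1}.
\]
The eigenvalues of the limit are $-\sum_{k\in A}\e^{2\pi\i k/L}$, where $A$ runs over the $N$-element subsets of $\ZZ/L\ZZ$. For prime $L$, every rational linear relation among the $L$th roots of unity has constant coefficients. These eigenvalues are therefore distinct, and $H(z)$ has simple spectrum for large $|z|$.

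The discriminant of the characteristic polynomial of $H(z)$ is thus a nonzero Laurent polynomial in $z$. Its coefficients are algebraic, because $U$ is algebraic. It cannot vanish at the transcendental point $z=\e^{\i\phi/L}$, so $H$ has simple spectrum.

Every eigenvector of $H$ is then a joint eigenstate, and Theorem~\ref{thm:main} applies to it. If $(\varphi_k)$ is an orthonormal eigenbasis, the limit in \eqref{eq:dyn} equals $\sum_k|\langle\varphi_k,\psi\rangle|^2\|\Pn\varphi_k\|^2$. This proves \eqref{eq:dyn}. \qed

\section{Failure at Strong Coupling}\label{sec:strong}

The couplings in Theorem~\ref{thm:main} come arbitrarily close to $\pm2$. Beyond these values the conclusion is false, because of the droplet states studied by Nachtergaele and Starr~\cite{NS}. We include the short argument, which works for every flux.

\begin{proposition}
Let $|U|>2$ and $w_U=2|U|/(|U|-2)$. For all $L\geq3$, $0<N<L$ and $\phi\in\RR$, there is a normalized eigenstate $\varphi\in\HN$ of $H$ such that
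\[
\|\Pn\varphi\|^2\geq\tfrac12\qquad\text{whenever }0<\eta<(1-N/L)/w_U .
\]
\end{proposition}

\begin{proof}
Let $\mathcal W=\sum_j(n_j-n_{j+1})^2$ count the domain walls, so that $\sum_jn_jn_{j+1}=N-\mathcal W/2$. The hopping term on a bond lies between $\pm(n_j-n_{j+1})^2$. Hence
\[
H':=|U|N-\operatorname{sgn}(U)H\geq(|U|/2-1)\,\mathcal W .
\]
A configuration with $N$ consecutive particles gives $H'$ the expectation $|U|$. A ground state $\varphi$ of $H'$ therefore satisfies $\langle\varphi,\mathcal W\varphi\rangle\leq w_U$. With probability at least $1/2$, the particles then form at most $w_U$ clusters. The largest cluster is a fully occupied interval $\Gamma$ with $|\Gamma|\geq N/w_U$, and $N_\Gamma-N\mu=|\Gamma|(1-N/L)$.
\end{proof}

\appendix
\section{A form of Hall's lemma}\label{app:hall}

The following statement is a version, for a strip, of a classical estimate on vertical projections; see~\cite[Chapter~VIII]{Garnett}.

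\begin{lemma}\label{lem:hall}
For every $C_*\geq1$ there is $c_*>0$ with the following property. Let $0<h\leq1/4$ and $x_0\in\RR$. Let $g$ be analytic on the closed strip $-2\leq y\leq0$, with $|g|\leq C_*$ and $|g(x_0-2\i h)|\geq1/2$. Then there is $x\in[x_0,x_0+h]$ such that $|g(x+\i y)|\geq c_*$ for all $y\in[-h,0]$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $c_*\in(0,1)$. By continuity and compactness, there is a finite union $E$ of horizontal segments in $-h\leq y<0$ on which $|g|<c_*$, and whose projections partition $[x_0,x_0+h]$. Let $\mathcal G$ be the Green function of the strip, and put
\[
V(v')=\int_E\mathcal G(v',v)\,\frac{\dd x}{|y|},\qquad v'=x'+\i y'.
\]
The Green function of the half-plane dominates $\mathcal G$. With $u=(x-x')/|y'|$, and treating the cases $|y|\leq|y'|/2$ and $|y|\geq|y'|/2$ separately, we obtain
\[
\frac{\mathcal G(v',v)}{|y|}\leq\frac1{2|y|}\log\Bigl(1+\frac{4yy'}{|v-v'|^2}\Bigr)\leq\frac1{|y'|}\Bigl(\frac2{u^2+1/4}+\log\bigl(1+2/u^2\bigr)\Bigr).
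\]
The last bracket is integrable in $u$, so $V\leq C_2$ for an absolute constant $C_2$.

The function $\log(C_*/|g|)$ is nonnegative and superharmonic, and it exceeds $\log(C_*/c_*)$ on $E$. The potential $V$ is harmonic off $E$ and vanishes on the boundary of the strip and at infinity. By the minimum principle,
\[
\log(C_*/|g|)\geq C_2^{-1}\log(C_*/c_*)\,V
\]
in the strip. For $v\in E$ we have $\mathcal G(x_0-2\i h,v)\geq c_2|y|/h$, with an absolute constant $c_2>0$. Hence $V(x_0-2\i h)\geq c_2$, and
\[
\log(2C_*)\geq c_2C_2^{-1}\log(C_*/c_*).
\]
This is false when $c_*$ is small enough.
\end{proof}

\end{document}
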